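\documentclass[12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{korr}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}
\newtheorem{remark}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\SZ}{\mathcal{S}_Z}
\newcommand{\Ig}{\mathcal{I}_\gamma}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\fdd}{\stackrel{fdd}{=}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\proofof}[2]{\medskip\noindent\textsc{Proof of #1} \ref{#2}. }
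\newcommand{\QED}{\hfill$\Box$}

\begin{document}

\title[Validity of the Dieker--Mikosch representation]{The range of validity of the Dieker--Mikosch representation for Brown--Resnick processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract:} Hashorva \cite{H18} extended the Dieker--Mikosch representation of a max-stable process $\zeta_Z$ to infinite measures, and obtained positive Pickands constants, under the hypothesis that $e^Z$ is almost surely integrable. For Gaussian $Z$ with variogram $\gamma$ and the Lebesgue measure on $\R^d$, this hypothesis is known to hold if $\liminf \gamma(t)/\ln|t|>8d$. We replace it by a necessary and sufficient condition on $\gamma$, for all essentially monotone variograms and all isotropic ones in dimension $d\ge2$. The condition is that $\int \exp\{B(\gamma(t)/2)-\gamma(t)/4\}\,dt$ be finite, where $B$ is a standard Brownian motion. For arbitrary variograms we lower $8d$ to the sharp constant $4d$ and find the sharp second order term. We also prove an optimal necessary integrability condition, and show that the Brownian criterion fails without a shape assumption.
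\end{quote}

\section{Introduction}
Let $W(t),t\in\R^d$ be a centred Gaussian process with continuous sample paths, stationary increments and $W(0)=0$. Write $\gamma(t)=Var(W(t))$ for its variogram and set $Z(t)=W(t)-\gamma(t)/2$. The {\it Brown--Resnick process} with spectral process $Z$ is
$$\zeta_Z(t)=\max_{i\ge1}\bigl(P_i+Z_i(t)\bigr),\quad t\in\R^d,$$
where the $P_i$'s form a Poisson point process (PPP) with intensity $e^{-p}dp$ and the $Z_i$'s are independent copies of $Z$, independent of the PPP. By \cite{KSH} it is max-stable and stationary.

Given a $\sigma$-finite measure $\mu$ on $\R^d$, let now $(P_i,T_i)$ be the points of a PPP with intensity $e^{-p}dp\cdot\mu(dt)$. The {\it Dieker--Mikosch representation} is the equality of finite dimensional distributions
\begin{equation}\label{DM}
\zeta_Z(t)\fdd\max_{i\ge1}\Bigl(P_i+Z_i(t-T_i)-\ln\int_{\R^d}e^{Z_i(s-T_i)}\mu(ds)\Bigr),\quad t\in\R^d.
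\end{equation}
It was found in \cite{DM} for probability measures $\mu$. Theorems 2.2 and 2.5 of \cite{H18}, which cover also non-Gaussian $Z$, give \eqref{DM} whenever $0<\int e^Zd\mu<\infty$ almost surely (a.s.). The principal new case there is the Lebesgue measure $\lambda$. Then \eqref{DM} is a mixed moving maxima (M3) representation and the hypothesis reads
\begin{equation}\label{diss}
\SZ:=\int_{\R^d}e^{Z(t)}dt<\infty\quad\text{a.s.}
\end{equation}
Under the same hypothesis, \cite[Th.\ 5.1]{H18} shows the positivity of the generalised Pickands constants
$$\HH_Z^\delta=\lim_{T\to\infty}\frac1{T^d}\E\Bigl\{\sup_{t\in\delta\Z^d\cap[0,T]^d}e^{Z(t)}\Bigr\},\quad\delta\ge0,\qquad 0\Z^d:=\R^d.$$

Many reformulations of \eqref{diss} in terms of the paths of $Z$ are now available, see \cite{DK,DH,H25} and the summary in \cite{DHN}. They do not say which variograms satisfy it, a question asked by Wang and Stoev \cite{WS}. The standard sufficient condition is
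\begin{equation}\label{eight}
\liminf_{|t|\to\infty}\gamma(t)/\ln|t|>8d.
\end{equation}
It comes from a union bound and goes back to \cite[Rem.\ 15]{KSH}; see also \cite{DEH}. The gap between this regime and that of bounded variograms is pointed out in \cite{MORS}. The best converse known to us is that of Arano, Isono and Marrakchi \cite[Th.\ B]{AIM}, stated for nonsingular Gaussian actions. In our notation, \eqref{diss} holds if $\int e^{-\gamma/p}d\lambda<\infty$ for some $p>8$, and it fails if $\int e^{-\gamma/p}d\lambda=\infty$ for some $p<2$.

This paper sharpens the above theorems of \cite{H18} for Gaussian $Z$, as follows.
\begin{itemize}
\item[A)] Let $B$ be a standard Brownian motion. If $\gamma$ is essentially monotone, or isotropic with $d\ge2$, then \eqref{DM} with $\mu=\lambda$ holds if and only if
\begin{equation}\label{crit}
\Ig:=\int_{\R^d}e^{B(\gamma(t)/2)-\gamma(t)/4}\,dt<\infty\quad\text{a.s.}
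\end{equation}
Thus the field $W$ can be replaced by one Brownian motion run at half the variance. This leads to a deterministic integral test, see Theorem \ref{main} and Corollary \ref{kolm}.
\item[B)] For every variogram, \eqref{diss} implies $\int e^{-\gamma/4+\kappa\sqrt\gamma}d\lambda<\infty$ for all $\kappa$. This is optimal, and so is the constant $8$ in the sufficient integrability condition. In particular, A) does not extend to all variograms, see Theorem \ref{gen}.
\item[C)] For every variogram, $8d$ in \eqref{eight} can be replaced by $4d$. The boundary between $\HH_Z^\delta>0$ and $\HH_Z^\delta=0$ lies at $4d\ln|t|+8\sqrt{d\ln|t|\,\ln\ln\ln|t|}$, see Theorem \ref{pick}.
\end{itemize}
A basic tool is the {\it tilt-shift formula} of \cite{DM} and \cite[Th.\ 2.5]{H18}. If $\Gamma\ge0$ is a measurable functional with $\Gamma(f+c)=\Gamma(f)$ for all constants $c$, then
\begin{equation}\label{ts}
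\E\{e^{Z(h)}\Gamma(Z)\}=\E\{\Gamma(Z(\cdot-h))\},\quad h\in\R^d.
\end{equation}

Sections 2, 3 and 4 contain the results A), B) and C), respectively. Section 5 presents the two tests behind A) and C), a consequence for Gaussian actions and an open problem. The proofs are in Section 6, and two auxiliary lemmas are in the Appendix.

\section{Monotone and Isotropic Variograms}
We first record that \eqref{diss} is necessary for the conclusions drawn from it. Call $\mu$ {\it translation bounded} if $\sup_t\mu(t+[0,1]^d)<\infty$, and put $S_\delta=\sum_{k\in\delta\Z^d}e^{Z(k)}$.

\begin{prop}\label{equiv}
For every variogram $\PP\{\SZ<\infty\}\in\{0,1\}$, and the following are equivalent:\\
a) $\SZ<\infty$ a.s.\\
b) $S_\delta<\infty$ a.s.\ for some, and then for all, $\delta>0$.\\
c) \eqref{DM} holds for every non-zero translation bounded $\mu$.\\
d) \eqref{DM} holds for $\mu=\lambda$.\\
e) $\HH_Z^\delta>0$ for some, and then for all, $\delta\ge0$.
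\end{prop}

We call $\gamma$ {\it dissipative} if these statements hold. Given the zero--one law, the equivalences are in essence known \cite{H18,DK,DH}. For the parameter set $\Z$ the zero--one law follows from \cite{DL}, where a decomposition by frequencies is used as in our proof.

Set in the following
$$A_r=\{t\in\R^d:\gamma(t)\le r\},\qquad N(r)=\lambda(A_r),$$
and write $\conv$ for the convex hull. We consider two classes of variograms.
\begin{itemize}
\item[(M)] $\gamma$ is {\it essentially monotone}: there are $M\ge1$ and $a\in(0,1/2)$ such that $\conv A_r\subset M\cdot A_{r+Mr^a}$ for all large $r$.
\item[(I)] $d\ge2$ and $\gamma(t)$ depends only on the Euclidean norm $|t|$.
\end{itemize}
Condition (M) holds if $\gamma$ is a non-decreasing function of some norm. More generally, it holds if $|\gamma-q|\le C(1+q)^a$ for a function $q\ge0$ with convex sublevel sets. No monotonicity is required in (I).

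\begin{theo}\label{main}
Suppose that $\gamma$ satisfies {\rm (M)} or {\rm (I)}. Then each of the statements a)--e) of Proposition \ref{equiv} is equivalent to \eqref{crit}.
\end{theo}

Since $\Ig=\int_{[0,\infty)} e^{B(r/2)-r/4}N(dr)$, the criterion depends on $\gamma$ only through $N$. In the critical range it takes the following form.

\begin{korr}\label{kolm}
Suppose that $\gamma$ satisfies {\rm (M)} or {\rm (I)} and that
$$\ln N(2v)=v/2-\sqrt v\,\phi(v)+O(v^a),\quad v\to\infty,$$
with $a\in(0,1/2)$ and $\phi$ positive, continuous and non-decreasing. Then $\gamma$ is dissipative if and only if
$$\int^\infty\phi(v)e^{-\phi^2(v)/2}\,\frac{dv}v<\infty.$$
\end{korr}

\begin{example}\label{exlog}
Let $\gamma(t)=c\ln(1+\sum_{i\le d}|t_i|^{\alpha_i})$ with $c>0$ and $\alpha_i\in(0,2]$. Replacing the sum by a maximum changes $\gamma$ by a bounded amount. Hence (M) holds and $\ln N(r)=(r/c)\sum_i1/\alpha_i+O(1)$. By Theorem \ref{main} and Lemma \ref{BM} iv), $\gamma$ is dissipative if and only if $c>4\sum_i1/\alpha_i$.
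\end{example}

\begin{example}\label{expsi}
Let $\psi:[0,\infty)\to\R$ be Lipschitz with constant $1/8$, and let $g$ be the inverse of $r\mapsto(r/4-\psi(r)+\psi(0))/d$. The mixture
$$\gamma(t)=\int_0^\infty\bigl(1-\exp(-|t|^2e^{-2s})\bigr)g'(s)\,ds$$
is a variogram which increases with $|t|$ and is $O(|t|^2)$. As $g'$ is bounded, $\gamma(t)=g(\ln|t|)+O(1)$ for $|t|\ge1$. Therefore
$$\ln N(r)=r/4-\psi(r)+O(1),\quad r\to\infty.$$
In particular, the case $\phi^2(v)=2\ln\ln v+\theta\ln\ln\ln v$ of Corollary \ref{kolm} occurs. It is dissipative exactly when $\theta>3$.
\end{example}

\section{General Variograms}
We now drop all assumptions on the shape of $\gamma$. The known sufficient condition can be put in the form $\int e^{-\gamma/8}d\lambda<\infty$. Indeed, $\E\{e^{Z(t)/2}\}=e^{-\gamma(t)/8}$, so in this case $\sum_{k\in\Z^d}e^{Z(k+u)/2}<\infty$ a.s.\ for some $u$, and \eqref{ts} gives $S_1<\infty$ a.s.

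\begin{theo}\label{gen}
i) If $\gamma$ is dissipative, then
\begin{equation}\label{nec}
\int_{\R^d}e^{-\gamma(t)/4+\kappa\sqrt{\gamma(t)}}\,dt<\infty\quad\text{for all }\kappa>0.
\end{equation}
ii) For every measurable function $\kappa(r)\to\infty$ there is a dissipative variogram on $\R^d$ with $\int e^{-\gamma/4+\kappa(\gamma)\sqrt\gamma}d\lambda=\infty$.\\
iii) For every $p\in(0,8)$ there is a variogram on $\R^d$ with $\int e^{-\gamma/p}d\lambda<\infty$ which is not dissipative.
\end{theo}

\begin{remark}\label{false}
Take $p=7$ in iii). Since $B(v)/v\to0$, this variogram satisfies \eqref{crit}. So Theorem \ref{main} is false if both (M) and (I) are dropped. Moreover, here $N(r)=O(e^{r/7})$, while Example \ref{exlog} contains dissipative variograms with $N(r)$ of order $e^{r/5}$. Hence no upper bound on the growth of $N$ characterises dissipativity among all variograms.
\end{remark}

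\section{Generalised Pickands Constants}
The next result requires neither (M) nor (I). For large $|t|$ define
$$\Delta(t)=\frac{\gamma(t)-4d\ln|t|}{\sqrt{\ln|t|\,\ln\ln\ln|t|}}.$$

\begin{theo}\label{pick}
i) If $\liminf_{|t|\to\infty}\Delta(t)>8\sqrt d$, then \eqref{DM} holds with $\mu=\lambda$ and $\HH_Z^\delta>0$ for all $\delta\ge0$. Further,
\begin{equation}\label{DY}
\HH_Z^\delta=\E\Bigl\{\frac{\sup_{t\in\delta\Z^d}e^{Z(t)}}{\delta^d\sum_{t\in\delta\Z^d}e^{Z(t)}}\Bigr\},\quad\delta>0.
\end{equation}
ii) If $\limsup_{|t|\to\infty}\Delta(t)<8\sqrt d$, then \eqref{DM} fails for $\mu=\lambda$ and $\HH_Z^\delta=0$ for all $\delta\ge0$.
\end{theo}

\begin{remark}
Statement i) applies whenever $\liminf\gamma(t)/\ln|t|>4d$. The value $4d$ is related to Kahane's multiplicative chaos \cite{Kah}. On a box of side $T$, the variogram $c\ln|t|$ corresponds to the covariance $(c/2)\ln(T/|t|)$, whose chaos is critical at $c/2=2d$.
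\end{remark}

\section{Discussions \& Further Results}
\subsection{Two one-sided tests}
Put $R(r)=B(r/2)-r/4$. A sequence $V_n\in(0,\infty]$, defined for all large $n$, is called {\it admissible} if
$$\limsup_{n\to\infty}\bigl(R(n)+\ln V_n\bigr)<\infty\quad\text{a.s.}$$
By Lemma \ref{BM}, condition \eqref{crit} says that $N(n)$ is admissible. A {\it body} is a compact convex set $K=-K$ with non-empty interior. Its mean variogram is $\bar\gamma(K)=\E\{\gamma(\xi-\xi')\}$, where $\xi,\xi'$ are independent and uniform on $K$.

\begin{prop}\label{tests}
Let $\gamma$ be any variogram.\\
i) If all $A_n$ are bounded and $\lambda(\conv A_n)$ is admissible, then $\gamma$ is dissipative.\\
ii) If $\gamma$ is dissipative and $K_n,n\ge n_0$ is a non-decreasing sequence of bodies with $\bar\gamma(K_n)\le n$, then $\lambda(K_n)$ is admissible.
\end{prop}

For i) we compare $W$ with a sum of finite range fields, in the manner of \cite{Kah}. For ii) we tilt by the high frequency part of $W$ at the origin, which is a Brownian motion when indexed by its variance. It plays the role of the spine in Lyons' treatment of branching random walks \cite{Lyons}.

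\subsection{Nonsingular Gaussian actions}
Let $\mathfrak d=\inf\{s>0:\sum_{k\in\Z^d}e^{-s\gamma(k)}<\infty\}$ be the Poincar\'e exponent, and let $t_{\rm diss}$ be the infimum of all $\tau>0$ for which $\tau^2\gamma$ is dissipative. The bounds of \cite[Th.\ B]{AIM} are $\sqrt{2\mathfrak d}\le t_{\rm diss}\le2\sqrt{2\mathfrak d}$, and it is left open there whether the upper one is always attained. Theorem \ref{gen} i) improves the lower bound to
$$t_{\rm diss}\ge2\sqrt{\mathfrak d}.$$
By Theorem \ref{main} this is an equality under (M) or (I). So the new bound is optimal, and the upper bound is not always attained. The proof of \eqref{shell} below does not use commutativity, so the new bound holds for affine isometric actions of every countable group.

\subsection{An open problem}
By Remark \ref{false}, \eqref{crit} is not sufficient for dissipativity in general. We do not know whether it is always necessary. Theorem \ref{gen} i) and Proposition \ref{tests} ii) are partial results in this direction.

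\section{Proofs}
Below $(\cdot,\cdot)$ is the scalar product and $c,C$ are positive constants which may change from line to line. By the L\'evy--Khintchine formula
\begin{equation}\label{LK}
\gamma(t)=(t,\Sigma t)+2\int\bigl(1-\cos(t,x)\bigr)F(dx),
\end{equation}
where $\Sigma$ is non-negative definite and $F$ is a measure on $\R^d\setminus\{0\}$ which integrates $\min(1,|x|^2)$. We may thus assume that
\begin{equation}\label{spec}
W(t)=(t,G)+W_0(t),\quad W_0(t)=\int(\cos(t,x)-1)\,\WW_1(dx)+\int\sin(t,x)\,\WW_2(dx).
\end{equation}
Here $G$ is $N(0,\Sigma)$, $\WW_1,\WW_2$ are white noises with control measure $F$, and all three are independent. Note that $\sqrt\gamma$ is subadditive and locally bounded.

\proofof{Proposition}{equiv}
Let $Z_0=W_0-Var(W_0)/2$ and define
$$J(y,f)=\int e^{(t,y)-(t,\Sigma t)/2+f(t)}dt,\qquad p(y)=\PP\{J(y,Z_0)<\infty\}.$$
Expand $\WW_1,\WW_2$ in an orthonormal basis of $L^2(F)$ whose elements each vanish near the origin. This gives $W_0=\sum_j\xi_jf_j$ with independent $N(0,1)$ variables $\xi_j$ and bounded continuous functions $f_j$. Removing finitely many terms does not affect the finiteness of $J(y,Z_0)$, so $p(y)\in\{0,1\}$ by Kolmogorov's zero--one law. Since $J(y,f(\cdot-h))$ is a positive multiple of $J(y-\Sigma h,f)$, formula \eqref{ts} for $Z_0$ yields
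$$p(y-\Sigma h)=\E\{e^{Z_0(h)};J(y,Z_0)<\infty\}=p(y).$$
As $G$ lies in the range of $\Sigma$, we get $\PP\{\SZ<\infty\}=p(0)\in\{0,1\}$.

Fix $\delta>0$ and put $\MM_k=\sup_{t\in k+[0,\delta]^d}e^{Z(t)}$ for $k\in\delta\Z^d$. By Fernique's theorem $\E\{\MM_0\}<\infty$. Applying \eqref{ts} with $h=-k$ we obtain
$$\sum_k\E\{\MM_k/S_\delta;S_\delta<\infty\}=\sum_k\E\{e^{Z(-k)}\MM_0/S_\delta;S_\delta<\infty\}\le\E\{\MM_0\}.$$
Hence a.s.\ on $\{S_\delta<\infty\}$ we have $\sum_k\MM_k<\infty$, and so $\int e^Zd\mu<\infty$ for all translation bounded $\mu$. By the zero--one law, if a) fails, then $S_\delta=\infty$ a.s. If a) holds, then by Fubini's theorem $\sum_ke^{Z(k+u)}<\infty$ a.s.\ for some $u$, and \eqref{ts} with $h=-u$ gives $S_\delta<\infty$ a.s. Thus a) and b) are equivalent, and they imply c) by the result of \cite{H18} quoted after \eqref{DM}. Clearly c) implies d). If a) fails, then the right-hand side of \eqref{DM} with $\mu=\lambda$ equals $-\infty$, so d) fails.

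It remains to treat e). Let $\Lambda=\delta\Z^d\cap[0,T]^d$. By \eqref{ts} and $Z(0)=0$,
$$\E\Bigl\{\max_\Lambda e^Z\Bigr\}=\sum_{h\in\Lambda}\E\Bigl\{\frac{\max_{\Lambda-h}e^Z}{\sum_{\Lambda-h}e^Z}\Bigr\}\ge|\Lambda|\,\E\{1/S_\delta\}.$$
So b) gives $\HH_Z^0\ge\HH_Z^\delta>0$. Suppose instead that $S_\delta=\infty$ a.s. For $\varepsilon>0$,
$$\max_\Lambda e^Z\le\varepsilon\sum_\Lambda e^Z+\sum_{h\in\Lambda}e^{Z(h)}\I\Bigl\{e^{Z(h)}>\varepsilon\sum_\Lambda e^Z\Bigr\}.$$
By \eqref{ts} the right-hand side has mean $\varepsilon|\Lambda|+\sum_{h\in\Lambda}\PP\{\sum_{\Lambda-h}e^Z<1/\varepsilon\}=\varepsilon|\Lambda|+o(|\Lambda|)$. Hence $\HH_Z^\delta=0$. Finally, for $b>0$,
$$\sup_{[0,T]^d}e^Z\le b\max_\Lambda e^Z+\sum_{k\in\Lambda}\MM_k\I\{\MM_k>be^{Z(k)}\}.$$
Again by \eqref{ts}, $\HH_Z^0\le\delta^{-d}\E\{\MM_0;\MM_0>b\}$, which tends to $0$ as $b\to\infty$. \QED

\proofof{Theorem}{main}
We use Proposition \ref{tests}, which is proved at the end of this section from Proposition \ref{equiv} and the Appendix.

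Suppose first that some $A_r$ is unbounded. By subadditivity of $\sqrt\gamma$, some $A_{r'}$ has infinite volume and contains infinitely many points $k\in\Z^d$. Then $\Ig=\infty$. Along these points $\PP\{Z(k)\ge0\}$ stays away from $0$, so $S_1$ is not a.s.\ finite. Thus both conditions fail. This step uses neither (M) nor (I).

Now let all $A_r$ be bounded, so that $L_n=\conv A_n$ is a body. We claim that there are non-decreasing bodies $K_n$, a constant $a\in(0,1/2)$ and integers $n\le m(n)\le n+Cn^a$ such that for large $n$
\begin{equation}\label{reg}
\bar\gamma(K_n)\le n,\qquad\lambda(L_n)\le n^C\lambda(K_{m(n)}).
\end{equation}

\underline{Case (M)}: Put $m(n)=\lceil n+Mn^a\rceil$. Let $K_m=L_n/(2M)$, where $n$ is the largest integer with $m(n)\le m$. Then $K_m-K_m=L_n/M\subset A_m$, and \eqref{reg} follows.

\underline{Case (I)}: Averaging \eqref{LK} over rotations gives
$$\gamma(t)=\frac{{\rm tr}\,\Sigma}d|t|^2+2\int\bigl(1-\Omega(|t||x|)\bigr)F(dx),$$
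where $\Omega(u)=\E\{\cos(u\vartheta_1)\}$ with $\vartheta$ uniform on the unit sphere. Since $d\ge2$, the standard bounds for Bessel functions give $|\Omega(u)|\le Cu^{-1/2}$ and $1-\Omega(u)\ge c\min(1,u^2)$. Hence, with $\varepsilon_k=c_0k^{-2}$ and $c_0\in(0,1/2)$ small enough,
\begin{equation}\label{bessel}
\min(1,2\varepsilon_k^2u^2)\le(1+1/k)(1-\Omega(u)),\quad u\ge0,\ k\ge1.
\end{equation}
Indeed, for some $C_0\ge1$ we have $|\Omega(u)|\le1/(k+1)$ when $u\ge C_0k^2$. For smaller $u$ we have $2\varepsilon_k^2u^2\le2c_0^2C_0^2\min(1,u^2)$.

The set $L_k$ is a ball of some radius $\varrho_k$, and $\gamma\le k$ on its boundary. If $\xi,\xi'$ are independent and uniform on $\varepsilon_kL_k$, then $\E\{\cos(\xi-\xi',x)\}=|\E\{e^{i(\xi,x)}\}|^2\ge0$. Therefore
$$\E\{1-\cos(\xi-\xi',x)\}\le\min(1,2\varepsilon_k^2\varrho_k^2|x|^2),\qquad
\E\{(\xi-\xi',\Sigma(\xi-\xi'))\}\le\frac{{\rm tr}\,\Sigma}d\varrho_k^2.$$
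By \eqref{LK} and \eqref{bessel}, $\bar\gamma(\varepsilon_kL_k)\le(1+1/k)k=k+1$. Let $K_{n+1}$ be the largest of the balls $\varepsilon_kL_k$, $k\le n$. Then \eqref{reg} holds with $m(n)=n+1$.

In both cases, Proposition \ref{tests}, \eqref{reg} and Lemma \ref{BM} iii) give
$$\gamma\text{ dissipative}\ \Rightarrow\ \lambda(K_n)\text{ admissible}\ \Rightarrow\ \lambda(L_n)\text{ admissible}\ \Rightarrow\ \gamma\text{ dissipative}.$$
For $\xi,\xi'$ independent and uniform on $K_n$, Markov's inequality gives $\PP\{\xi-\xi'\in A_{n+1}\}\ge1/(n+1)$. The density of $\xi-\xi'$ is at most $1/\lambda(K_n)$, so $\lambda(K_n)\le(n+1)N(n+1)$. Also $N(n)\le\lambda(L_n)$. Hence $\gamma$ is dissipative if and only if $N(n)$ is admissible, and Lemma \ref{BM} iv) completes the proof. \QED

\proofof{Corollary}{kolm}
Kolmogorov's test \cite{IM} states that if the integral converges, then a.s.\ $B(v)\le\sqrt v\phi(v)$ for all large $v$. If it diverges, then a.s.\ this inequality fails for arbitrarily large $v$. In the first case $R(n)+\ln N(n)\le Cn^a$ eventually, so $N(n)$ is admissible by Lemma \ref{BM} ii). In the second case, taking $n=\lfloor2v\rfloor$ and using Lemma \ref{BM} i), we get $R(n)+\ln N(n)\ge-Cn^a$ infinitely often. Then $e^{2Cn^a}N(n)$ is not admissible, and by Lemma \ref{BM} iii) neither is $N(n)$. The claim follows from Lemma \ref{BM} iv) and Theorem \ref{main}. \QED

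\proofof{Theorem}{gen}
$i)$ We use Duncan's formula for the mutual information of a Gaussian channel \cite{Dun}, and the posterior process known from stochastic localisation \cite{Eld}. A related use of the Gaussian channel to bound Gaussian suprema from below appears in \cite{Zad}.

As shown in the proof of Theorem \ref{main}, all $A_n$ are bounded. Choose vectors $w_t$, $t\in\Z^d\cap A_n$ in a Euclidean space with $(w_s,w_t)=Cov(W(s),W(t))$, and set
$$g_n(y)=\ln\sum_{t\in\Z^d\cap A_n}e^{(w_t,y)-|w_t|^2/2},\qquad\Phi_n=\ln\sum_{t\in\Z^d\cap A_n}e^{Z(t)}.$$
The function $g_n$ is $\sqrt n$-Lipschitz, and at a standard Gaussian vector it has the law of $\Phi_n$. Since $0\le\Phi_n\le\ln S_1<\infty$, the medians of $\Phi_n$ are bounded. By Gaussian concentration $\Phi_n/\sqrt n$ is bounded in $L^4$. It also tends to $0$ a.s., so
\begin{equation}\label{small}
\|\Phi_n\|_2=o(\sqrt n).
\end{equation}

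Let $D=\{t\in\Z^d:n-1<\gamma(t)\le n\}$ be non-empty, let $T$ be uniform on $D$, and put $X=w_T$ and $\rho=\E\{|X|^2\}\le n$. Let $Y_u=uX+\beta_u$, $0\le u\le1$, where $\beta$ is an independent standard Brownian motion in the same space. Given $Y_s,s\le u$, the law of $T$ is
$$p_u(t)=\frac{e^{(w_t,Y_u)-u|w_t|^2/2}}{|D|\,Q_u},\qquad Q_u=\frac1{|D|}\sum_{t\in D}e^{(w_t,Y_u)-u|w_t|^2/2}.$$
Put $m_u=\sum_tp_u(t)w_t$ and $J=\rho-\int_0^1\E\{|m_u|^2\}du$. Then $|m_u|^2\le n$ and $\E\{(X,m_u)\}=\E\{|m_u|^2\}$. By It\^o's formula,
$$\ln Q_1=\int_0^1(m_u,dY_u)-\frac12\int_0^1|m_u|^2du.$$
Hence $\E\{\ln Q_1\}=(\rho-J)/2$, which gives $\ln|D|+\E\{\ln p_1(T)\}=J/2$. On the other hand,
$$-\ln p_1(T)=\ln\sum_{t\in D}e^{(w_t-X,\beta_1)-|w_t-X|^2/2}.$$
Given $T=h$, this has the law of $\ln\sum_{t\in D-h}e^{Z(t)}$, because $W$ has stationary increments. Since $D-h\subset A_{4n}$, we conclude from \eqref{small} that
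\begin{equation}\label{first}
\ln|D|\le J/2+\E\{\Phi_{4n}\}=J/2+o(\sqrt n).
\end{equation}

Next we bound $J$. By L\'evy's characterisation, the innovation $\tilde\beta_u=Y_u-\int_0^um_sds$ is a standard Brownian motion in the filtration of $Y$. Fix $\kappa>0$, let $\theta=\kappa/\sqrt n\le1/2$ and define
$$\omega=\tilde\beta_1+\theta\int_0^1m_udu,\qquad
\mathcal L=\exp\Bigl(-\theta\int_0^1(m_u,d\tilde\beta_u)-\frac{\theta^2}2\int_0^1|m_u|^2du\Bigr).$$
By Girsanov's theorem $\omega$ is standard Gaussian under $\mathcal L\,d\PP$. Further, $1/\mathcal L$ is the terminal value of an exponential martingale multiplied by $\exp(\theta^2\int_0^1|m_u|^2du)\le e^{\kappa^2}$. The Cauchy--Schwarz inequality and \eqref{small} now yield
$$\E\{g_n(\omega)\}\le\bigl(\E\{\mathcal L\,g_n^2(\omega)\}\,\E\{1/\mathcal L\}\bigr)^{1/2}\le e^{\kappa^2/2}\|\Phi_n\|_2=o(\sqrt n).$$
Since $\omega=Y_1-(1-\theta)\int_0^1m_udu$, we have $\E\{(X,\omega)\}=\theta\rho+(1-\theta)J$. Also $(X,\omega)\le|X|^2/2+g_n(\omega)$. Consequently,
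$$J\le\rho\,\frac{1/2-\theta}{1-\theta}+o(\sqrt n)\le\frac{(1-\theta)n}2+o(\sqrt n).$$
Together with \eqref{first} this shows that for every $\kappa>0$
\begin{equation}\label{shell}
\#\{t\in\Z^d:n-1<\gamma(t)\le n\}\le\exp\bigl(n/4-\kappa\sqrt n/4+o(\sqrt n)\bigr).
\end{equation}
Hence $\sum_{k\in\Z^d}e^{-\gamma(k)/4+\kappa\sqrt{\gamma(k)}}<\infty$ for all $\kappa$. As $|\sqrt{\gamma(t)}-\sqrt{\gamma(k)}|\le C$ for $t\in k+[0,1]^d$, \eqref{nec} follows.

\smallskip
$ii)$ Choose integers $n_j\uparrow\infty$ such that $\kappa(r)\ge3j$ for $r\ge n_j/2$. Let $\gamma$ be the variogram of Example \ref{expsi} with
$$\psi(r)=\min_{j\ge1}\bigl(j\sqrt{n_j}+|r-n_j|/8\bigr).$$
The variables $\eta_j=\sup_{r\ge0}(B(r/2)-B(n_j/2)-|r-n_j|/8)$ satisfy $\PP\{\eta_j>y\}\le2e^{-y/2}$. By the Borel--Cantelli lemma,
$$\sup_{r\ge0}\bigl(B(r/2)-\psi(r)\bigr)=\sup_{j\ge1}\bigl(B(n_j/2)+\eta_j-j\sqrt{n_j}\bigr)<\infty\quad\text{a.s.}$$
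So $N(n)$ is admissible, and $\gamma$ is dissipative by Theorem \ref{main}. For large $j$ the set $\{n_j/2<\gamma\le n_j\}$ has volume at least $N(n_j)/2\ge c\exp(n_j/4-j\sqrt{n_j})$. It contributes at least $c\exp((3/\sqrt2-1)j\sqrt{n_j})$ to the integral, which is therefore infinite.

\smallskip
$iii)$ It suffices to treat $d=1$. For $d>1$, add to $W(t_1)$ an independent linear field with variogram $t_2^2+\dots+t_d^2$. Fix $q\in(p,8)$ and $\varepsilon>0$ such that $s:=q(1-\varepsilon)/(p(1+2\varepsilon))>1$. Let $a_j=q\ln(j+1)$ and let $b$ be a large integer. With independent $N(0,1)$ variables $\xi_j,\eta_j$ put
$$W(t)=\frac b{2\pi}\sum_{j\ge1}\sqrt{a_j}\Bigl(\xi_j\sin\frac{2\pi t}{b^j}+\eta_j\Bigl(\cos\frac{2\pi t}{b^j}-1\Bigr)\Bigr).$$
This process has smooth paths, stationary increments and variogram
$$\gamma(t)=\sum_{j\ge1}a_jy_j^2,\qquad y_j=\frac b\pi\Bigl|\sin\frac{\pi t}{b^j}\Bigr|.$$

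At $t=b^{j-1}$ the terms with index less than $j$ vanish. Using $a_{j+l}\le(l+1)a_j$, we find $W(b^{j-1})=\sqrt{a_j}(\xi_j+\xi_j')$, where $\xi_j'$ is centred Gaussian with variance at most $C/b^2$ and $C$ does not depend on $b$. Almost surely $\limsup\xi_j/\sqrt{2\ln j}=1$ and $\limsup|\xi_j'|/\sqrt{\ln j}\le C/b$. Therefore
$$\limsup_{j\to\infty}\frac{Z(b^{j-1})}{\ln j}\ge\sqrt{2q}-\frac q2-\frac Cb.$$
Since $q<8$, this is positive for large $b$. Then $S_1=\infty$ a.s.

To bound the integral, let $x_j\in[-1/2,1/2)$ be congruent to $t/b^j$ modulo $1$, for $j\ge0$. The digits $e_j=bx_j-x_{j-1}$ are integers in $[-b,b]$, only finitely many are non-zero, and $t=x_0+\sum_{j\ge1}e_jb^{j-1}$. Let $j\ge2$ and $e_j\ne0$. Either $|x_{j-1}|>b^{-1/2}$, and then $y_{j-1}\ge2\sqrt b/\pi$, or $|x_j|\ge(1-b^{-1/2})/b$. For large $b$, both cases give $y_j^2+\varepsilon y_{j-1}^2\ge1-\varepsilon$. Since $a_j\le2a_{j-1}$, it follows that
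$$(1+2\varepsilon)\gamma(t)\ge(1-\varepsilon)\sum_{j\ge2}a_j\I\{e_j\ne0\}.$$
The points $t$ with a given digit sequence lie in an interval of length $1$. Hence
$$\int_\R e^{-\gamma(t)/p}dt\le(2b+1)\prod_{j\ge2}\bigl(1+2b(j+1)^{-s}\bigr)<\infty,$$
which completes the proof. \QED

\proofof{Theorem}{pick}
For $b>0$ let $f_b(s)=4ds+b\sqrt{s\ln\ln s}$, which increases for large $s$, and put $\varrho_n=\exp(f_b^{-1}(n))$. Then
$$d\ln\varrho_n=\frac n4-\Bigl(\frac b{8\sqrt d}+o(1)\Bigr)\sqrt{n\ln\ln n}.$$
By the law of the iterated logarithm, $\limsup B(n/2)/\sqrt{n\ln\ln n}=1$ a.s. So $\varrho_n^d$ is admissible if $b>8\sqrt d$, and it is not if $b<8\sqrt d$.

In case i) there is $b>8\sqrt d$ such that $A_n\subset\{|t|\le\varrho_n\}$ for large $n$. By Proposition \ref{tests} i), $\gamma$ is dissipative. In case ii) there is $b\in(0,8\sqrt d)$ such that $A_n\supset\{|t|\le\varrho_n\}$ for large $n$. By Proposition \ref{tests} ii) with $K_n=\{|t|\le\varrho_n/2\}$, $\gamma$ is not dissipative. Now apply Proposition \ref{equiv}. Under \eqref{diss}, formula \eqref{DY} is \cite[Th.\ 5.1]{H18}. \QED

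\proofof{Proposition}{tests}
$i)$ Let $L_k=\conv A_k$. The zero set of $\gamma$ is a bounded subgroup, hence trivial. Therefore $\varepsilon:=\min(1,\inf_{t\in\Z^d\setminus\{0\}}\gamma(t))>0$. For $k\ge2$ put
$$D_k=\frac{dk^2}\varepsilon L_k,\qquad\rho_k(t)=\frac{\lambda(D_k\cap(D_k+t))}{\lambda(D_k)},\qquad\gamma'(t)=\sum_{k\ge2}\bigl(1-\rho_k(t)\bigr).$$
Each $\rho_k$ is a correlation function which vanishes outside $2D_k$. If $t\in\theta D_k$ with $\theta\le1$, then $(1-\theta)D_k\subset D_k\cap(D_k+t)$, so $1-\rho_k(t)\le d\theta$. This shows that $\gamma'(t)\le C|t|$, and that $1-\rho_k(t)\le\varepsilon/k^2$ whenever $\gamma(t)\le k$. Consequently,
\begin{equation}\label{dom}
\gamma'(t)\le\#\{k\ge2:k<\gamma(t)\}+\varepsilon\le\gamma(t),\quad t\in\Z^d\setminus\{0\}.
\end{equation}

Let $X_k$ be independent centred stationary Gaussian processes with covariances $\rho_k/2$. The spectral process with variogram $\gamma'$ has a continuous version and is given by
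$$Z'=\sum_{k\ge2}Z_k',\qquad Z_k'(t)=X_k(t)-X_k(0)-\frac{1-\rho_k(t)}2.$$
Put $R_n'=-\sum_{k=2}^n(X_k(0)+1/4)$. This sequence has the law of $R(n-1),n\ge2$. For $t\notin2D_n$ we have
$$Z'(t)-R_n'=\sum_{k=2}^n\bigl(X_k(t)-1/4\bigr)+\sum_{k>n}Z_k'(t),$$
and the exponential of the right-hand side has mean $1$. By Markov's inequality and the Borel--Cantelli lemma, a.s.\ for all large $n$
$$\int_{2D_{n+1}\setminus2D_n}e^{Z'(t)}dt\le n^2\lambda(2D_{n+1})e^{R_n'}.$$
By Lemma \ref{BM} iii) the sequence $(n+1)^4\lambda(2D_{n+2})$ is admissible, so the last bound is a.s.\ $O(n^{-2})$. Hence $\gamma'$ is dissipative. By \eqref{dom}, Lemma \ref{comp} and Proposition \ref{equiv}, $\HH_Z^1\ge\HH_{Z'}^1>0$. So $\gamma$ is dissipative.

\smallskip
$ii)$ Let $\xi,\xi'$ be independent and uniform on $K_n$. Put $\varphi_n(x)=\E\{\cos(\xi,x)\}$ and $h_n(x)=\max_{t\in K_n}(t,x)$. By Brunn's concavity theorem, for $x\ne0$ the variable $(\xi,x)/h_n(x)$ has a symmetric unimodal density $f$ on $[-1,1]$ with $f(s)\ge f(0)(1-|s|)^{d-1}$. Thus $f\le d/2$. It follows that, with $c$ depending only on $d$,
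\begin{equation}\label{four}
|\varphi_n|\le d/h_n,\qquad1-\varphi_n^2\ge c\min(1,h_n^2),\qquad\E\{(\xi-\xi',x)^2\}\ge c\,h_n^2(x).
\end{equation}
The first bound holds because $f$ has total variation at most $d$. For the other two, note that $1-\varphi_n^2(x)=\E\{1-\cos(\xi-\xi',x)\}$ and that $(\xi-\xi',x)/h_n(x)$ has a density on $[-2,2]$ bounded by $d/2$. Moreover, the set of $y\in[-2,2]$ with $1-\cos(hy)<\eta\min(1,h^2)$ has length $O(\sqrt\eta)$, uniformly in $h>0$.

By \eqref{LK}, the assumption on $K_n$ reads
$$\E\{(\xi-\xi',\Sigma(\xi-\xi'))\}+2\int(1-\varphi_n^2)\,dF\le n.$$
Writing $\Sigma$ as a sum of matrices $xx^\top$, we deduce from \eqref{four} that
\begin{equation}\label{crude}
\int\min(1,h_n^2)\,dF\le Cn,\qquad\max_{t\in K_n}(t,\Sigma t)\le Cn.
\end{equation}
Define the non-decreasing sets of high frequencies
$$U_n=\bigcup_{k=n_0}^n\{x:h_k(x)>k^2\},\qquad v_n=F(U_n).$$
Since $h_n\ge h_k$ for $k\le n$, \eqref{four} and \eqref{crude} give
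\begin{equation}\label{vn}
v_n\le\int(1-\varphi_n^2)\,dF+\sum_{k=n_0}^n\frac{d^2}{k^4}F\{h_k>k^2\}\le\frac n2+C.
\end{equation}

With the white noises of \eqref{spec} put
$$X_n(t)=\int_{U_n}\cos(t,x)\,\WW_1(dx)+\int_{U_n}\sin(t,x)\,\WW_2(dx),\qquad W_n=W-X_n+X_n(0),$$
taking measurable versions. The process $X_n$ is stationary with some covariance $r_n$, where $r_n(0)=v_n$. It is independent of $W_n$. Let $\gamma_n$ be the variogram of $W_n$, and let $\tilde Z_n=W_n-\gamma_n/2$ and $K_n'=n^{-3}K_n$. Since $h_n\le n^2$ outside $U_n$, \eqref{crude} shows that for large $n$
\begin{equation}\label{low}
\gamma_n(t)\le(t,\Sigma t)+\int_{U_n^c}(t,x)^2F(dx)\le Cn^{-6}(n+n^5)\le1,\quad t\in2K_n'.
\end{equation}

We have $Z=X_n-X_n(0)-v_n+r_n+\tilde Z_n$. Exponential tilting by $\mathcal E_n=e^{-X_n(0)-v_n/2}$ turns $X_n$ into $X_n-r_n$ and leaves $\tilde Z_n$ unchanged. So it turns $Z$ into $X_n-X_n(0)+\tilde Z_n$. Hence
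\begin{align*}
\E\Bigl\{\frac{\mathcal E_n}{\SZ}\Bigr\}&=\E\Bigl\{\frac{e^{X_n(0)}}{\int_{\R^d}e^{X_n+\tilde Z_n}d\lambda}\Bigr\}
\le\E\Bigl\{\frac{e^{X_n(0)}\int_{2K_n'}e^{X_n-\tilde Z_n}d\lambda}{(\int_{2K_n'}e^{X_n}d\lambda)^2}\Bigr\}\\
&\le e\,\E\Bigl\{\frac{e^{X_n(0)}}{\int_{2K_n'}e^{X_n}d\lambda}\Bigr\}
\le\frac e{\lambda(K_n')}\int_{K_n'}\E\Bigl\{\frac{e^{X_n(s)}}{\int_{K_n'}e^{X_n}d\lambda}\Bigr\}ds=\frac e{\lambda(K_n')}.
\end{align*}
The first inequality is Cauchy--Schwarz. The second uses independence and $\E\{e^{-\tilde Z_n(t)}\}=e^{\gamma_n(t)}\le e$, which holds by \eqref{low}. The third uses stationarity and $K_n'\subset s+2K_n'$ for $s\in K_n'$.

Thus $\sum_nn^{-2}\lambda(K_n')\mathcal E_n/\SZ<\infty$ a.s. Since $\SZ<\infty$, a.s.\ for all large $n$
$$\ln\mathcal E_n+\ln\lambda(K_n)\le(3d+2)\ln n.$$
Now $X_n(0)=\WW_1(U_n)$ and the sets $U_n$ are nested, so the sequence $\ln\mathcal E_n$ has the law of the sequence $R(2v_n)$. By \eqref{vn} and Lemma \ref{BM} i), a.s.\ $R(n)-R(2v_n)\le C\ln n$ for all large $n$. Therefore $R(n)+\ln\lambda(K_n)\le C\ln n$ eventually, and Lemma \ref{BM} ii) gives the claim. \QED

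\section{Appendix}
Recall that $R(r)=B(r/2)-r/4$. The first lemma shows that admissibility is insensitive to errors of order $n^a$ with $a<1/2$.

\begin{lem}\label{BM}
Let $a\in(0,1/2)$ and $C>0$.\\
i) Almost surely, for all large integers $n$,
$$\sup_{0\le r\le n}\bigl(R(n)-R(r)\bigr)\le2\ln n,\qquad\sup_{|r-n|\le1}|R(r)-R(n)|\le\ln n.$$
ii) If a.s.\ $R(n)+\ln V_n\le Cn^a$ for all large $n$, then $V_n$ is admissible.\\
iii) Let $V_n$ be admissible. If for large $n$ we have $V_n'\le e^{Cn^a}V_{m(n)}$ with $n\le m(n)\le n+Cn^a$, then $V_n'$ is admissible.\\
iv) $\Ig<\infty$ a.s.\ if and only if $N(n)$ is admissible.
\end{lem}

\proofof{Lemma}{BM}
$i)$ The process $e^{R(n)-R(n-u)}$, $0\le u\le n$ is a martingale with mean $1$. By Doob's inequality the first bound fails with probability at most $n^{-2}$. The second fails with probability $O(e^{-c\ln^2n})$. Now apply the Borel--Cantelli lemma.

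$ii)$ Let $h(v)=C\min(2v,(2v)^a)$. Since $h'\in L^2(0,\infty)$, the laws of $B$ and $B-h$ are equivalent by the Cameron--Martin theorem. The path $f=B-h$ satisfies a.s.\ $f(n/2)-n/4+\ln V_n\le0$ for all large $n$. Hence so does $f=B$.

$iii)$ By i), a.s.\ $R(n)-R(m(n))=O(n^a\ln n)$. So ii) applies to $V_n'$ with any exponent in $(a,1/2)$.

$iv)$ If some $N(r)$ is infinite, then both statements fail, so let $N$ be finite. By i), $N(n)e^{R(n)}\le n^2\Ig$ for all large $n$. Thus $\Ig<\infty$ a.s.\ implies admissibility by ii). Conversely, if $N(n)$ is admissible, then so is $n^3N(n)$ by iii). By i), the set $\{n-1<\gamma\le n\}$ contributes at most $nN(n)e^{R(n)}=O(n^{-2})$ to $\Ig$ for large $n$. \QED

\medskip
The second lemma is a known comparison principle, see \cite[Th.\ 3.1]{DH} and \cite[Lem.\ 5.1]{H21}. We include a short proof by the interpolation method of \cite{Kah}.

\begin{lem}\label{comp}
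Let $Z=W-\gamma/2$ and $Z'=W'-\gamma'/2$ be as in the Introduction. If $\gamma'\le\gamma$ on $\Z^d$, then $\HH_{Z'}^1\le\HH_Z^1$.
\end{lem}

\proofof{Lemma}{comp}
Let $\Lambda\subset\Z^d$ be finite, let $p\ge1$ and put $f(z)=(\sum_{t\in\Lambda}e^{pz_t})^{1/p}$. Its partial derivatives satisfy $\sum_tf_{st}=f_s$, and $f_{st}\le0$ for $s\ne t$. Take $W,W'$ independent and set $Z_u=\sqrt uW+\sqrt{1-u}\,W'-(u\gamma+(1-u)\gamma')/2$. Gaussian integration by parts gives
$$\frac d{du}\E\{f(Z_u)\}=-\frac14\sum_{s\ne t}(\gamma-\gamma')(t-s)\,\E\{f_{st}(Z_u)\}\ge0.$$
Letting $p\to\infty$ we obtain $\E\{\max_\Lambda e^{Z'}\}\le\E\{\max_\Lambda e^Z\}$, and the claim follows. \QED

\begin{thebibliography}{99}
\bibitem{H18} E. Hashorva, Representations of max-stable processes via exponential tilting, {\it Stochastic Process. Appl.} 128 (2018). Theorem numbers refer to the arXiv version.
\bibitem{KSH} Z. Kabluchko, M. Schlather and L. de Haan, Stationary max-stable fields associated to negative definite functions, {\it Ann. Probab.} 37 (2009).
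\bibitem{DM} A. B. Dieker and T. Mikosch, Exact simulation of Brown--Resnick random fields at a finite number of locations, {\it Extremes} 18 (2015).
\bibitem{DK} C. Dombry and Z. Kabluchko, Ergodic decompositions of stationary max-stable processes in terms of their spectral functions, {\it Stochastic Process. Appl.} 127 (2017).
\bibitem{DH} K. D\c{e}bicki and E. Hashorva, Approximation of supremum of max-stable stationary processes \& Pickands constants, {\it J. Theoret. Probab.} 33 (2020).
\bibitem{H25} E. Hashorva, Cluster random fields and random-shift representations, {\it J. Theoret. Probab.} (2025), arXiv:2206.15064.
\bibitem{DHN} K. D\c{e}bicki, E. Hashorva and S. Novikov, Expected infimum and persistence probabilities of log-normal stationary Brown--Resnick processes, arXiv:2609.12321.
\bibitem{WS} Y. Wang and S. A. Stoev, On the structure and representations of max-stable processes, {\it Adv. in Appl. Probab.} 42 (2010).
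\bibitem{DEH} K. D\c{e}bicki, S. Engelke and E. Hashorva, Generalized Pickands constants and stationary max-stable processes, {\it Extremes} 20 (2017).
\bibitem{MORS} V. Makogin, M. Oesting, A. Rapp and E. Spodarev, Long range dependence for stable random processes, arXiv:1908.11187.
\bibitem{AIM} Y. Arano, Y. Isono and A. Marrakchi, Ergodic theory of affine isometric actions on Hilbert spaces, {\it Geom. Funct. Anal.} 31 (2021), arXiv:1911.04272.
\bibitem{DL} A. I. Danilenko and M. Lema\'nczyk, Ergodic cocycles of IDPFT systems and nonsingular Gaussian actions, arXiv:2006.08567.
\bibitem{Kah} J.-P. Kahane, Sur le chaos multiplicatif, {\it Ann. Sci. Math. Qu\'ebec} 9 (1985).
\bibitem{Lyons} R. Lyons, A simple path to Biggins' martingale convergence for branching random walk, in {\it Classical and Modern Branching Processes}, Springer, 1997.
\bibitem{IM} K. It\^o and H. P. McKean, {\it Diffusion Processes and their Sample Paths}, Springer, 1965.
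\bibitem{Dun} T. E. Duncan, On the calculation of mutual information, {\it SIAM J. Appl. Math.} 19 (1970).
\bibitem{Eld} R. Eldan, Thin shell implies spectral gap up to polylog via a stochastic localization scheme, {\it Geom. Funct. Anal.} 23 (2013).
\bibitem{Zad} I. Zadik, A Bayesian proof and interpretation of Talagrand's majorizing measure theorem, arXiv:2605.30321.
\bibitem{H21} E. Hashorva, On extremal index of max-stable random fields, arXiv:2003.00727.
\end{thebibliography}

\end{document}
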